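\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.35in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakn}{\mathfrak n}
\newcommand{\frakc}{\mathfrak c}
\newcommand{\calP}{\mathcal P}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{table}{section}
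\numberwithin{equation}{section}

\begin{document}

\title[Endomorphism algebras of Hodge structures]{Endomorphism algebras of Hodge structures with prescribed Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the endomorphism algebras of polarizable rational Hodge structures with any given Hodge numbers. This extends the classifications of Albert, Shimura and Schappacher for abelian varieties, of Zarhin and van Geemen for K3 type, and of Totaro for type $(b,0,\dots,0,b)$. As part of the proof we find, for every CM field, the Hodge numbers of all primitive infinity types of Hecke characters. We also realize many of the algebras in the cohomology of abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

This paper solves the following problem, which in weight one goes back to Albert's work on Riemann matrices. If $V$ is a rational Hodge structure of weight $w$, write $h_j = \dim V^{p,q}$ where $j = p-q$. More generally, a \emph{Hodge vector} of weight $w$ is a finitely supported sequence $h = (h_j)_{j \in \Z}$ of nonnegative integers such that $h_{-j} = h_j$, and $h_j = 0$ unless $j \equiv w \bmod 2$. Its \emph{rank} is $n = \sum h_j$. Say that a $\Q$-algebra $D$ \emph{occurs} for $h$ if $D \simeq \End(V)$ for a polarizable rational Hodge structure $V$ with Hodge vector $h$.

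\begin{prob} \label{prob}
Given a Hodge vector $h$, determine the division algebras which occur for $h$.
\end{prob}

Polarizable Hodge structures are semisimple, so asking for a division algebra is the same as asking that $V$ be simple. (See Remark~\ref{rem:nonsimple} for other algebras.) We call $h$ \emph{trivial} if $h_j = 0$ for all $j \ne 0$. The only simple Hodge structures with trivial Hodge vector are Tate twists of $\Q$, and we leave these aside. We will display Hodge vectors as lists of Hodge numbers in the usual way. In particular, $(b,0,\dots,0,b)$ stands for any Hodge vector with exactly two nonzero entries, including $(b,b)$.

The Hodge vector $(g,g)$ of weight one corresponds to complex abelian varieties of dimension $g$. Here the problem was solved by Albert \cite{albert} and Shimura \cite{shimura}, together with Schappacher's determination of the CM fields which admit a primitive CM type \cite{schappacher}. The delicate point is that an action of one algebra can force an action of a larger one. For instance, no abelian surface over $\C$ has an imaginary quadratic field as its endomorphism algebra.

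In higher weight, the case $(1,n-2,1)$ of K3 type was treated by Zarhin \cite{zarhin} and van Geemen \cite{vG:rm}. Totaro \cite{totaro} extended Shimura's theorem to $(b,0,\dots,0,b)$ in every weight, and Flapan \cite{flapan} studied the Hodge groups in this case. For simple Hodge structures of Calabi--Yau type, the endomorphism algebra is known to be a totally real or CM field \cite{FL}. There are also general results on which groups are Mumford--Tate groups \cite{GGK, milne}, but in these classifications the Hodge numbers are not prescribed.

A division algebra $D$ which occurs for some $h$ has a positive involution. We call a finite-dimensional division $\Q$-algebra with this property an \emph{Albert algebra}. Let $K$ be the center of $D$, and set
\[ e = [K:\Q], \qquad d^2 = [D:K], \qquad m = \frac{n}{de}. \]
By Albert's classification \cite[Section 21]{mumford}, either $D = K$ is totally real (type I), or $D$ is a totally indefinite (type II) or totally definite (type III) quaternion algebra over a totally real field $K$, or $K$ is a CM field (type IV).

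\begin{mthm} \label{thm:main}
Let $h$ be a nontrivial Hodge vector of weight $w$ and rank $n$. An Albert algebra $D$ occurs for $h$ if and only if all of the following hold:
\begin{enumerate}[(a)]
\item $d^2 e \mid n$, and $d \mid h_j$ for all $j$;
\item if $D$ has type I and $m$ is odd, then $h_0 \ge e$;
\item the pair $(D,h)$ is not one of the exceptions in Table~\ref{tab:exc}.
\end{enumerate}
\end{mthm}

\begin{table}[ht]
\centering
\begin{tabular}{c||c|l|l}
 & $m$ & $D$ & $h$ \\
\hline
(E1) & $2$ & type I or II & any, with $w$ even \\
 & $2$ & type III & any, with $w$ odd \\
\hline
(E2) & $2$ & $K$ imaginary quadratic & $(2d,0,\dots,0,2d)$ \\
\hline
(E3) & $1$ & Galois CM field with group & $h_j = 2$ for one $j > 0$, and \\
 & & $(\Z/2\Z)^k$, $k \ge 2$ & $h_j = 0$ for all other $j > 0$ \\
\hline
(E4) & $1$ & Galois CM field with group & $(4,0,\dots,0,4)$ \\
 & & dihedral of order $8$ & \\
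\end{tabular}
\medskip
\caption{The exceptional pairs $(D,h)$}
\label{tab:exc}
\end{table}

When $m = 1$ the theorem becomes a statement about CM fields. An \emph{infinity type} for a CM field $K$ is a function $f$ from the complex embeddings of $K$ to $\Z$, with values of constant parity, such that $f(\bar \sigma) = -f(\sigma)$. The name comes from the fact that the functions $\frac 12 (w+f)$, for $w \equiv f \bmod 2$, are the infinity types of the algebraic Hecke characters of $K$ \cite{weil}. The Hodge vector of $f$ is given by $h_j = \# f^{-1}(j)$. We say that $f$ is \emph{induced} from a subfield $K'$ if $f(\sigma)$ only depends on $\sigma|_{K'}$, and that $f$ is \emph{primitive} if it is not induced from a proper subfield.

\begin{mthm} \label{thm:cm}
Let $K$ be a CM field and $h$ a nontrivial Hodge vector of rank $[K:\Q]$. Then $K$ has a primitive infinity type with Hodge vector $h$ if and only if $(K,h)$ is not of the form \textup{(E3)} or \textup{(E4)}.
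\end{mthm}

For $h = (g,g)$ this is Schappacher's theorem, which our proof does not use.

The proof of Theorem~\ref{thm:main} has two steps. A Hodge structure with an action of $D$ has a \emph{signature}, which records how its Hodge numbers are shared among the embeddings of $K$. First we decide which signatures allow the endomorphism algebra to be exactly $D$ (Proposition~\ref{prop:sig}). For this we pass to a very general member of a family, following \cite{shimura, GGK, totaro}. Then we decide when $h$ can be shared out so as to give such a signature. We do this separately for $m = 1$ (Section~\ref{sec:m1}), where we count the induced types, and for $m \ge 2$ (Section~\ref{sec:m2}), where we write down a signature directly.

Two features of the answer do not show up for the Hodge vectors treated before. The first is condition (b), which for $(b,0,\dots,0,b)$ only says that $m$ is even, and for K3 type only says that $m \ne 1$. In general it bounds the degree of a field of real multiplication by the middle Hodge number. For example, the only division algebra occurring for $(1,3,1,3,1)$ is $\Q$, whereas every totally real cubic field occurs for $(1,2,3,2,1)$. The second is that (E3) contains CM fields of unbounded degree. For example, an octic CM field occurs for $(2,4,2)$ exactly when it is not triquadratic, and for $(4,4)$ exactly when it is not Galois with dihedral group. Table~\ref{tab:rank4} spells out the theorem in rank $4$.

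\begin{table}[ht]
\centering
\begin{tabular}{c|c||c|c|c}
$w$ & nonzero entries of $h$ & quadratic & quaternion & quartic CM \\
\hline
odd & $2,2$ & real & indefinite & not biquadratic \\
odd & $1,1,1,1$ & all & none & all \\
even & $2,2$ & none & definite & not biquadratic \\
even & $1,1,1,1$ or $1,2,1$ & imaginary & none & all \\
\end{tabular}
\medskip
\caption{Division algebras other than $\Q$ which occur in rank $4$}
\label{tab:rank4}
\end{table}

If some $h_j$ with $j > 0$ equals $1$, then (a) forces $d = 1$, and (E2)--(E4) cannot arise. So we get the following, which covers Calabi--Yau type in all weights.

\begin{mcor}
Suppose $h_j = 1$ for some $j > 0$. Then the division algebras which occur for $h$ are the CM fields of degree dividing $n$, and the totally real fields of degree $e \mid n$ such that $m = n/e$ satisfies one of the following: \textup{(i)} $w$ is odd and $m$ is even; \textup{(ii)} $w$ is even and $m \ge 4$ is even; \textup{(iii)} $m$ is odd and $e \le h_0$.
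\end{mcor}

Outside of weight one, a polarizable Hodge structure need not come from an algebraic variety, and we do not determine which algebras arise from geometry in general. However, twisting by infinity types gives geometric examples for many algebras of type IV.

\begin{mthm} \label{thm:geom}
Let $D$ be an algebra of type IV which occurs for $h$. Let $j_0$ and $j_1$ be the least and greatest $j \ge 0$ with $h_j \ne 0$. Assume either that $m = 1$, or that $j_0 < j_1$ and
\[ h_j \ge d(m-1) \quad \text{for all } j \equiv w \bmod 2 \text{ with } j_0 < j < j_1. \]
Then $D \simeq \End(V)$ for some $V$ with Hodge vector $h$ which is, up to Tate twist, a Hodge substructure of the cohomology of a complex abelian variety.
\end{mthm}

The hypothesis is automatic for $(a,b,a)$ in weight $2$ and $(a,b,b,a)$ in weight $3$, when $a, b > 0$. The twisting is that of van Geemen \cite{vG:half}, and it is well known that Hodge structures of CM type come from abelian varieties (see \cite{abdulali}).

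\section{Hodge structures with multiplication}

Here we fix notation, define signatures, and show that every signature belongs to a polarizable Hodge structure.

\subsection{Notation}

Throughout, $D$ is an Albert algebra with center $K$, and $F$ is the maximal totally real subfield of $K$. Let $\Sigma$ be the set of embeddings $K \to \C$. For a $\Q$-vector space $X$ we write $X_\R$ and $X_\C$ for the extensions of scalars from $\Q$.

Let $V = D^r$, viewed as a left $D$-module. Then $n = \dim_\Q V = rd^2e$ and $m = rd$. Put $B = \End_D(V)$, which is a central simple $K$-algebra of degree $m$. For $\sigma \in \Sigma$, let $S_\sigma$ be the simple module over $D \otimes_{K,\sigma} \C \simeq M_d(\C)$. There are $m$-dimensional vector spaces $W_\sigma$ such that
\begin{equation} \label{eq:dec}
V_\C = \bigoplus_{\sigma \in \Sigma} S_\sigma \otimes W_\sigma, \qquad B_\C = \prod_{\sigma \in \Sigma} \End(W_\sigma).
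\end{equation}

We identify a Hodge structure of weight $w$ on $V$ with the operator $\theta$ on $V_\R$ which acts on $V^{p,q}$ by $i(p-q)$. The operators which arise are precisely the semisimple ones with eigenvalues in $i(w + 2\Z)$. The endomorphism algebra $\End(V,\theta)$ consists of the $\Q$-linear endomorphisms of $V$ which commute with $\theta$. It contains $D$ exactly when $\theta \in B_\R$, in which case we call $\theta$ a \emph{$D$-Hodge structure}.

\subsection{Signatures}

Let $\theta$ be a $D$-Hodge structure. Denote by $a_\sigma$ the multiset of eigenvalues of $-i\theta$ on $W_\sigma$. It consists of $m$ integers congruent to $w$ mod $2$, and $a_{\bar\sigma} = -a_\sigma$ because $\theta$ is real. Any family $a = (a_\sigma)_{\sigma \in \Sigma}$ of multisets with these properties will be called a \emph{signature} of weight $w$. By \eqref{eq:dec}, the Hodge vector of $\theta$ is given by
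\begin{equation} \label{eq:hj}
h_j = d \sum_{\sigma \in \Sigma} (\text{multiplicity of $j$ in $a_\sigma$}).
\end{equation}

\begin{lem} \label{lem:exist}
Every signature is the signature of a $D$-Hodge structure on $V$.
\end{lem}

\begin{proof}
We choose the component of $\theta$ in each simple factor of $B_\R$.

For types I and II the factors are copies of $M_m(\R)$, indexed by $\Sigma$. As $a_\sigma = -a_\sigma$, the multiset $a_\sigma$ is made up of pairs $\{ j, -j \}$ and zeroes. Take a block diagonal matrix with a block $\left( \begin{smallmatrix} 0 & j \\ -j & 0 \end{smallmatrix} \right)$ for each pair, and zeroes elsewhere.

For type III the factors are copies of $M_{r}(\HH)$, and $m = 2r$. Thus $a_\sigma = \{ \pm j_1, \dots, \pm j_r \}$, where some $j_k$ may vanish. Take the diagonal matrix with entries $ij_1, \dots, ij_r$.

For type IV there is one factor for each pair $\{ \sigma, \bar\sigma \}$, and it maps isomorphically onto $\End(W_\sigma)$. Take a diagonal matrix with entries $ij$ for $j \in a_\sigma$.
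\end{proof}

\subsection{Polarizations}

Let $*$ be any positive involution of $D$. Let $\calP$ be the $\Q$-vector space of bilinear forms $\psi : V \times V \to \Q$ satisfying
\[ \psi(y,x) = (-1)^w \psi(x,y), \qquad \psi(\alpha x, y) = \psi(x, \alpha^* y) \quad (\alpha \in D). \]
For a $D$-Hodge structure $\theta$, the Weil operator is $C = \exp(\pi\theta/2)$, and $C^2 = (-1)^w$. We say that $\psi \in \calP_\R$ \emph{polarizes} $\theta$ if $\theta$ is skew-adjoint for $\psi$ and the symmetric form $\psi(Cx,y)$ is positive definite. When $\psi$ is rational this is a polarization in the usual sense.

\begin{lem} \label{lem:pol}
Given a signature $a$, there is a nonempty open set $U \subset \calP_\R$ such that each $\psi \in U$ polarizes some $D$-Hodge structure of signature $a$. In particular, there is a polarizable $D$-Hodge structure of signature $a$.
\end{lem}

\begin{proof}
Let $\theta_0$ be as in Lemma~\ref{lem:exist}, with Weil operator $C_0$. The form $\sum_k \Tr_{D/\Q}(x_k^* y_k)$ on $V = D^r$ is symmetric and positive definite, and the adjoint of $\alpha \in D$ is $\alpha^*$. The circle group $\exp(\R\theta_0)$ commutes with $D$. Averaging over it gives a form $\beta$ on $V_\R$ which has the same properties and is invariant under this group. Then $\psi_0(x,y) = \beta(x, C_0 y)$ lies in $\calP_\R$ and polarizes $\theta_0$.

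Every $\psi \in \calP_\R$ can be written as $\psi(x,y) = \psi_0(ux,y)$ with $u \in B_\R$ self-adjoint for $\psi_0$. If $\psi$ is near $\psi_0$ then $u$ is near $1$, and the binomial series gives a self-adjoint $\gamma \in B_\R^\times$ with $\gamma^2 = u$. Hence $\psi(x,y) = \psi_0(\gamma x, \gamma y)$, and this form polarizes $\gamma^{-1} \theta_0 \gamma$, which has signature $a$. The last assertion holds because $\calP$ is dense in $\calP_\R$.
\end{proof}

\section{Generic endomorphism algebras}

We now determine the signatures for which the endomorphism algebra can be exactly $D$. It is convenient to divide the pairs $(D,w)$ into three cases. We are in the \emph{unitary} case if $D$ has type IV. We are in the \emph{orthogonal} case if $D$ has type I or II and $w$ is even, or if $D$ has type III and $w$ is odd. Otherwise we are in the \emph{symplectic} case.

\subsection{The Lie algebra of a polarization}

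Let $\psi \in \calP$ be nondegenerate, and let $\frakg$ be the set of elements of $B$ which are skew-adjoint for $\psi$. This is a Lie algebra over $F$. Thus
\[ \frakg_\C = \bigoplus_{\tau : F \to \R} \frakg_\tau, \qquad \frakg_\tau = \frakg \otimes_{F,\tau} \C, \]
and $\Aut(\C)$ permutes the summands transitively.

Suppose $K = F$. Then $*$ is trivial on $K$, so the summands of $V_\C$ in \eqref{eq:dec} are orthogonal for $\psi$. By positivity, $(D \otimes_{K,\sigma} \R, *)$ is isomorphic to $\R$, to $M_2(\R)$ with the transpose, or to $\HH$ with its standard involution, according as $D$ has type I, II or III. So $*$ is the adjoint for a bilinear form on $S_\sigma$, which is symmetric for types I and II and alternating for type III. By Schur's lemma, the restriction of $\psi$ to $S_\sigma \otimes W_\sigma$ is the tensor product of this form with a nondegenerate form on $W_\sigma$. Comparing signs, we get $\frakg_\sigma = \mathfrak{so}(W_\sigma)$ in the orthogonal case and $\frakg_\sigma = \mathfrak{sp}(W_\sigma)$ in the symplectic case.

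In the unitary case $*$ is complex conjugation on $K$, so $\psi$ puts the summands for $\sigma$ and $\bar\sigma$ in duality. For $\tau = \sigma|_F$, this gives $\frakg_\tau = \mathfrak{gl}(W_\sigma)$, with $W_{\bar\sigma}$ the dual representation of $W_\sigma$. In all cases, $\frakg_\tau$ acts by zero on $W_\sigma$ when $\sigma|_F \ne \tau$.

Now let $\theta$ be a $D$-Hodge structure polarized by $\psi$, so that $\theta \in \frakg_\R$. Regard $\frakg$ as a Lie algebra over $\Q$, and let $\frakn$ be its smallest ideal such that $\theta \in \frakn_\R$. Let $G$ be the identity component of the group of $\psi$-isometries in $B_\R^\times$. It has Lie algebra $\frakg_\R$. For $\gamma \in G$, the $D$-Hodge structure $\gamma\theta\gamma^{-1}$ is polarized by $\psi$ and has the same signature as $\theta$.

\begin{lem} \label{lem:generic}
For all $\gamma \in G$ we have $\End(V, \gamma\theta\gamma^{-1}) \supseteq \End_\frakn(V)$. Equality holds for $\gamma$ outside a set of measure zero.
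\end{lem}

\begin{proof}
The inclusion holds since $\gamma\theta\gamma^{-1} \in \frakn_\R$.

For $\varphi \in \End_\Q(V)$, let $G_\varphi$ be the set of $\gamma \in G$ such that $\varphi$ commutes with $\gamma\theta\gamma^{-1}$. This is the zero set of a real analytic map on a connected manifold, so either it has measure zero or it is all of $G$. There are only countably many $\varphi$. Hence it suffices to show that $G_\varphi = G$ implies $\varphi \in \End_\frakn(V)$.

If $G_\varphi = G$, then $\varphi$ commutes with the span of the $G$-conjugates of $\theta$, which is an ideal of $\frakg_\R$ containing $\theta$. Let $\frakc$ be the set of $x \in \frakg$ such that $\varphi$ commutes with $\mathrm{ad}(y_1) \cdots \mathrm{ad}(y_k) x$ for all $k \ge 0$ and $y_1, \dots, y_k \in \frakg$. Then $\frakc$ is an ideal of $\frakg$. It is cut out by rational linear equations which $\theta$ satisfies, so $\theta \in \frakc_\R$. Therefore $\frakn \subseteq \frakc$, and $\varphi$ commutes with $\frakn$.
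\end{proof}

The algebra $\End_\frakn(V)$ contains $D$, and by \eqref{eq:dec} its dimension over $\Q$ is
\begin{equation} \label{eq:dim}
d^2 \sum_{\sigma, \sigma' \in \Sigma} \dim_\C \Hom_{\frakn_\C}(W_\sigma, W_{\sigma'}).
\end{equation}
So $\End_\frakn(V) = D$ if the $\frakn_\C$-modules $W_\sigma$ are irreducible and pairwise non-isomorphic. On the other hand, $\End_\frakn(V) \ne D$ if one of them is decomposable or two of them are isomorphic.

\subsection{Restrictions on signatures}

When $m = 1$ we have $d = 1$. If also $K$ is a CM field, then a signature is the same thing as an infinity type for $K$.

\begin{prop} \label{prop:sig}
Let $a$ be a signature with at least one nonzero entry. There is a polarizable $D$-Hodge structure of signature $a$ with endomorphism algebra $D$ if and only if none of the following holds:
\begin{enumerate}[(i)]
\item we are in the orthogonal case and $m = 2$;
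\item we are in the unitary case, $m \ge 2$, and each $a_\sigma$ consists of $m$ equal entries;
\item we are in the unitary case, $m = 2$, and each $a_\sigma$ has sum zero;
\item we are in the unitary case, $m = 1$, and the infinity type $a$ is not primitive.
\end{enumerate}
If none of these holds and $m \ge 2$, then there are uncountably many such Hodge structures up to isomorphism.
\end{prop}

\begin{proof}
We begin with $m = 1$. Since $a_{\bar\sigma} = -a_\sigma$ and $a$ has a nonzero entry, $K$ is a CM field. There is only one $D$-Hodge structure of signature $a$, namely $\theta = (ia_\sigma)_\sigma \in K_\C = \C^\Sigma$, and it is polarizable by Lemma~\ref{lem:pol}. As $G$ is abelian, Lemma~\ref{lem:generic} gives $\End(V,\theta) = \End_\frakn(V)$. Also $\frakn$ is simply the smallest rational subspace whose real span contains $\theta$, so $\frakn_\C$ is spanned by the $\Aut(\C)$-conjugates of $\theta$. Thus the lines $W_\sigma$ and $W_{\sigma'}$ are isomorphic $\frakn_\C$-modules if and only if
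\[ a_{\rho\sigma} = a_{\rho\sigma'} \quad \text{for all } \rho \in \Aut(\C). \]
This is the coarsest $\Aut(\C)$-invariant equivalence relation on $\Sigma$ for which $a$ is constant on classes. By Galois theory, the invariant equivalence relations are those of the form $\sigma|_{K'} = \sigma'|_{K'}$ for a subfield $K'$. Hence $\End(V,\theta) = K$ exactly when $a$ is primitive.

For the rest of the proof let $m \ge 2$. Suppose first that $\theta$ is polarizable of signature $a$ and $\End(V,\theta) = D$. Taking adjoints for a polarization $\psi$ defines a positive involution $*$ of $D$, and with this choice of $*$ we have $\psi \in \calP$. By Lemma~\ref{lem:generic}, $\End_\frakn(V) = D$. In case (i), each $W_\sigma$ is a sum of two lines stable under $\mathfrak{so}_2$. In case (ii), $\theta$ is central in $\frakg_\R$, so $\frakn$ lies in the center of $\frakg$ and acts on each $W_\sigma$ by scalars. In case (iii) we have $\frakn \subseteq [\frakg,\frakg]$, and then $W_\sigma \simeq W_{\bar\sigma}$ because the standard representation of $\mathfrak{sl}_2$ is self-dual. By \eqref{eq:dim}, each of these is a contradiction.

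Conversely, assume that none of (i)--(iii) holds. Fix a positive involution, and use Lemma~\ref{lem:pol} to choose $\psi \in U \cap \calP$ and a $D$-Hodge structure $\theta$ of signature $a$ which it polarizes. By Lemma~\ref{lem:generic}, it is enough to make these choices so that the $\frakn_\C$-modules $W_\sigma$ are irreducible and pairwise non-isomorphic.

Consider the symplectic case, or the orthogonal case with $m = 3$ or $m \ge 5$. Each $\frakg_\tau$ is simple, and $\frakn_\C$ is a nonzero ideal stable under $\Aut(\C)$. Hence $\frakn = \frakg$. The $W_\sigma$ are then the standard representations of distinct summands, as required.

Next consider the orthogonal case with $m = 4$, where $\frakg_\tau \simeq \mathfrak{sl}_2 \oplus \mathfrak{sl}_2$. We use the fact that if $q$ is a nondegenerate quaternary quadratic form over a field $k$ of characteristic zero, and its determinant is not a square, then $\Gal(\bar k/k)$ interchanges the two simple summands of $\mathfrak{so}(q) \otimes \bar k$ \cite[Section 15.B]{KMRT}. In particular, $\mathfrak{so}(q)$ is then simple over $k$.

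Pick a finite place $v$ of $K$ with $B \otimes_K K_v \simeq M_4(K_v)$. On this algebra the adjoint for $\psi$ is the adjoint for a quadratic form $q$ over $K_v$, and $\frakg \otimes_K K_v = \mathfrak{so}(q)$. If we replace $\psi(x,y)$ by $\psi(ux,y)$ for a self-adjoint $u \in B^\times$, then the determinant of $q$ is multiplied by that of $u \in M_4(K_v)$. A self-adjoint element of $M_4(K_v)$ can have any determinant, as one sees by diagonalizing $q$. By weak approximation in the $K$-vector space of self-adjoint elements of $B$, we may choose $u$ so that the new $q$ has nonsquare determinant, and so close to $1$ in $B_\R$ that the new $\psi$ is still in $U$. Choose $\theta$ afresh for this $\psi$. Now $\frakg \otimes_K K_v$ is simple over $K_v$, so $\frakg$ is simple over $K$. Since $\frakg$ is semisimple we have $\frakn = [\frakg,\frakn]$, which shows that $\frakn$ is a $K$-subspace. As $\frakn \ne 0$, we again get $\frakn = \frakg$, and we conclude as before.

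Lastly consider the unitary case. Since (ii) fails, some component of $\theta$ in $\frakg_\tau \simeq \mathfrak{gl}_m$ is not scalar. Then $[\frakg_\tau, \theta]$ is a nonzero subspace of $\frakn_\C \cap [\frakg_\tau,\frakg_\tau]$. It follows that $\frakn_\C$ contains $[\frakg_\tau,\frakg_\tau] \simeq \mathfrak{sl}_m$ for this $\tau$, and hence for every $\tau$ by applying $\Aut(\C)$. So the $W_\sigma$ are irreducible, and the only possible isomorphisms between different ones are $W_\sigma \simeq W_{\bar\sigma}$. If $m \ge 3$ there are none, since the standard representation of $\mathfrak{sl}_m$ is not self-dual. If $m = 2$, then because (iii) fails, the reduced trace $\Trd : B_\R \to K_\R$ does not vanish on $\theta$. Therefore $\Trd(x) \ne 0$ for some $x \in \frakn$. For every $\sigma$, the traces of $x$ on $W_\sigma$ and $W_{\bar\sigma}$ are $\sigma(\Trd x)$ and $-\sigma(\Trd x)$, so these modules are not isomorphic.

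It remains to prove the last assertion. In each case above $\theta$ is not central in $\frakg_\R$, so the fibers of $\gamma \mapsto \gamma\theta\gamma^{-1}$ have measure zero in $G$. An isomorphism class of Hodge structures on $V$ is an orbit of the countable group $\GL_\Q(V)$, so it accounts for a set of $\gamma$ of measure zero. As almost every $\gamma$ gives endomorphism algebra $D$, there must be uncountably many classes.
\end{proof}

\section{Endomorphism algebras for $m = 1$} \label{sec:m1}

In this section we prove Theorem~\ref{thm:cm}. Let $K$ be a CM field of degree $2g$, and $h$ a nontrivial Hodge vector of rank $2g$. By a \emph{type} we will mean an infinity type for $K$ with Hodge vector $h$.

Complex conjugation defines a central involution $c \in \Aut(K)$ with $\bar\sigma = \sigma c$ for all $\sigma \in \Sigma$. Every subfield of $K$ is stable under $c$, and is totally real or CM. Since $h$ is nontrivial, a type can only be induced from a CM subfield.

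\subsection{Induced types}

The main observation is that changing one sign almost always makes an induced type primitive.

\begin{lem} \label{lem:flip}
Let $f$ be a type and suppose $f(\sigma_0) \ne 0$. Let $f'$ be the type obtained from $f$ by exchanging its values at $\sigma_0$ and $\bar\sigma_0$. If $f$ and $f'$ are induced from proper subfields $K_1$ and $K_2$, respectively, then $[K:K_1] = [K:K_2] = 2$.
\end{lem}

\begin{proof}
For a CM field $L$ put $L^- = \{ x \in L : \bar x = -x \}$, which has dimension $\frac 12 [L:\Q]$. The two traces give a linear map $K^- \to K_1^- \oplus K_2^-$. Suppose $x$ lies in its kernel. Grouping the embeddings of $K$ according to their restrictions to $K_1$ or to $K_2$, we find
\[ \sum_\sigma f(\sigma)\sigma(x) = 0 = \sum_\sigma f'(\sigma)\sigma(x). \]
The difference of these two sums is $4f(\sigma_0)\sigma_0(x)$, so $x = 0$. Thus the map is injective, and
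\[ g \le \frac{g}{[K:K_1]} + \frac{g}{[K:K_2]}. \]
Both indices are at least $2$, so both equal $2$.
\end{proof}

Let $b_1, \dots, b_t$ be the nonzero terms in the list $\frac 12 h_0, h_1, h_2, \dots$. These are integers with sum $g$. Put $b = \sum_{j > 0} h_j$, so $b \ge 1$. For even $x \ge 2$, write $(x-1)!! = 1 \cdot 3 \cdots (x-1)$.

\begin{lem} \label{lem:count}
Suppose that no type is primitive. Then all the $b_k$ are even, and the number of involutions $s \ne c$ in $\Aut(K)$ is
\begin{equation} \label{eq:iota}
\iota = 2^{b/2} \frac{(g-1)!!}{(b_1-1)!! \cdots (b_t-1)!!}.
\end{equation}
\end{lem}

\begin{proof}
To give a type $f$, one specifies $|f|$ on each of the $g$ pairs $\{\sigma, \bar\sigma\}$, and a sign on each of the $b$ pairs where $|f| \ne 0$. So the number of types is
\[ T = 2^b \frac{g!}{b_1! \cdots b_t!}. \]

By Lemma~\ref{lem:flip} and our hypothesis, every proper subfield from which a type is induced has index $2$. Such a subfield is the fixed field of an involution $s \ne c$. Hence each type $f$ satisfies $f(\sigma s) = f(\sigma)$ for some such $s$ and all $\sigma$. Moreover $s$ is unique, since a type invariant under two different involutions would be induced from their common fixed field, which has index at least $4$.

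For any involution $s \ne c$, the group $\{ 1, s, c, sc \}$ acts freely on $\Sigma$, with $g/2$ orbits. An $s$-invariant type is given by specifying $|f|$ on each orbit, and a sign on each orbit where $|f| \ne 0$. It follows that all the $b_k$ are even, and that the number of $s$-invariant types is
\begin{equation} \label{eq:Ts}
T' = 2^{b/2} \frac{(g/2)!}{(b_1/2)! \cdots (b_t/2)!}.
\end{equation}
This is independent of $s$, so $\iota = T/T'$. Now use $x! = 2^{x/2} (x/2)! \, (x-1)!!$ for even $x$.
\end{proof}

\subsection{The exceptional fields}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
Suppose that no type is primitive, so that Lemma~\ref{lem:count} applies. The order of $\Aut(K)$ divides $2g$. Hence $\iota \le 2g-2$, with equality only if $K$ is Galois and every nontrivial automorphism is an involution.

First assume $t \ge 2$. For even $x, y \ge 2$ we have
\[ \frac{(x+y-3)!!}{(x-1)!!} = (x+1)(x+3) \cdots (x+y-3) \ge 3 \cdot 5 \cdots (y-1), \]
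where both products have $\frac y2 - 1$ factors. Equivalently,
\[ (x+y-1)!! \ge (x+y-1) \, (x-1)!! \, (y-1)!!. \]
By induction on $t$, the fraction in \eqref{eq:iota} is therefore at least $g-1$. Thus
\[ 2^{b/2}(g-1) \le \iota \le 2g-2. \]
As $b$ is even and positive, this forces $b = 2$ and $\iota = 2g-2$. So $K$ is Galois and its group is an elementary abelian $2$-group. Also the $h_j$ with $j > 0$ are even and have sum $2$. This is (E3).

Next assume $t = 1$. Then $h = (g,0,\dots,0,g)$ with $g$ even, and $\iota = 2^{g/2}$. The inequality $2^{g/2} \le 2g-2$ leaves $g = 2, 4, 6$. Counting $c$, the group $\Aut(K)$ has exactly $3$, $5$ or $9$ involutions in these cases, so its order is $4$, $8$ or $12$, respectively. For $g = 2$ it is $(\Z/2\Z)^2$, and we are in (E3). For $g = 4$ it is dihedral, since no other group of order $8$ has exactly five involutions, and we are in (E4). The case $g = 6$ is impossible, because a group of order $12$ has $1$, $3$ or $7$ involutions.

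It remains to check that there are no primitive types in the two exceptional cases. In (E3), a type takes a value $j > 0$ at two embeddings $\sigma$ and $\sigma s$, takes the value $-j$ at $\sigma c$ and $\sigma sc$, and vanishes elsewhere. Since $s$ is an involution, the type is $s$-invariant, and so it is induced from the fixed field of $s$.

In (E4) there are $16$ types. The element $c$ generates the center of the dihedral group, and there are four other involutions. By the count \eqref{eq:Ts}, each of these fixes $4$ types. Any two of them generate a subgroup containing $c$, and no type is $c$-invariant. Hence these four sets of types are disjoint, and together they exhaust all $16$.
\end{proof}

\section{Endomorphism algebras for $m \ge 2$} \label{sec:m2}

Now we complete the proof of Theorem~\ref{thm:main}.

Suppose $D$ occurs for $h$. The underlying vector space is a $D$-module, so $d^2e \mid n$, and $d \mid h_j$ by \eqref{eq:hj}. If $D$ has type I and $m$ is odd, then each $a_\sigma = -a_\sigma$ has an odd number of entries and so contains $0$. Thus $h_0 \ge e$. The case (E1) is excluded by Proposition~\ref{prop:sig}(i). In (E2) we have $\Sigma = \{ \sigma, \bar\sigma \}$, and $a_\sigma$ has two entries of the same absolute value. Either they are equal or their sum is zero, and $a_{\bar\sigma} = -a_\sigma$ behaves in the same way. So (E2) is excluded by parts (ii) and (iii) of the proposition. Finally, (E3) and (E4) are excluded by part (iv) and Theorem~\ref{thm:cm}. This shows that (a)--(c) are necessary.

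From now on assume (a)--(c). If $m = 1$ then $d = 1$, and $D$ cannot have type I, as (b) would give $h_0 = n$. Thus $D$ is a CM field, and it occurs by Theorem~\ref{thm:cm} and Proposition~\ref{prop:sig}. So let $m \ge 2$. We need a signature which satisfies \eqref{eq:hj} and avoids (i)--(iii) of Proposition~\ref{prop:sig}. Let $J$ be the multiset which contains each $j > 0$ with multiplicity $h_j/d$. It is nonempty, and
\begin{equation} \label{eq:J}
2 \, \# J + h_0/d = em.
\end{equation}

\subsection{Totally real center}

We have $\# J \le e \lfloor m/2 \rfloor$. For even $m$ this is immediate from \eqref{eq:J}. For odd $m$ the algebra has type I, because $d \mid m$, and the inequality follows from \eqref{eq:J} and (b).

Hence we can partition $J$ into possibly empty multisets $J_\sigma$, for $\sigma \in \Sigma$, each of size at most $\lfloor m/2 \rfloor$. Let $a_\sigma$ consist of $J_\sigma$, $-J_\sigma$ and $m - 2 \, \# J_\sigma$ zeroes. By \eqref{eq:J}, the total number of zeroes used is $h_0/d$. In particular none are used when $w$ is odd. So $a$ is a signature of weight $w$ satisfying \eqref{eq:hj}. As we are not in (E1), Proposition~\ref{prop:sig} shows that $D$ occurs.

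\subsection{CM center} \label{sec:cmcenter}

Here $e$ is even, so $h_0/d$ is even by \eqref{eq:J}. Let $J'$ be obtained from $J$ by adjoining $h_0/(2d)$ zeroes. Then $\# J' = em/2$. Choose representatives $\sigma_1, \dots, \sigma_{e/2}$ for the conjugate pairs in $\Sigma$. We get a signature satisfying \eqref{eq:hj} by partitioning $J'$ into multisets $a_{\sigma_1}, \dots, a_{\sigma_{e/2}}$ of size $m$, changing the signs of any entries we like, and setting $a_{\bar\sigma_k} = -a_{\sigma_k}$.

If $m \ge 3$, put a nonzero entry in $a_{\sigma_1}$. If all entries of $a_{\sigma_1}$ are then equal, change the sign of one of them. The resulting signature avoids (ii), so $D$ occurs.

If $m = 2$ and $J'$ has two different entries $j, j'$, take $a_{\sigma_1} = \{ j, j' \}$. These entries are unequal and have positive sum, so both (ii) and (iii) are avoided.

Finally, suppose $m = 2$ and all entries of $J'$ equal some $j > 0$. Then $h = (ed, 0, \dots, 0, ed)$. Since we are not in (E2), we have $e \ge 4$. Take $a_{\sigma_1} = \{ j, -j \}$ to avoid (ii), and $a_{\sigma_2} = \{ j, j \}$ to avoid (iii). This finishes the proof of Theorem~\ref{thm:main}. \qed

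\begin{rem} \label{rem:nonsimple}
The answer to Problem~\ref{prob} for arbitrary algebras also follows. In a fixed weight, let $\nu(D,h)$ be the number of isomorphism classes of polarizable Hodge structures with Hodge vector $h$ whose endomorphism algebra is the division algebra $D$. By semisimplicity, $\prod_k M_{r_k}(D_k)$ occurs for $h$ if and only if one can write $h = \sum_k r_k h^{(k)}$ in such a way that each pair $(D,h')$ appears at most $\nu(D,h')$ times among the $(D_k, h^{(k)})$.

For trivial $h$, we have $\nu(D,h) = 1$ if $D = \Q$ and $n = 1$, and $\nu(D,h) = 0$ otherwise. For nontrivial $h$, Theorem~\ref{thm:main} says when $\nu(D,h) \ne 0$. In that case $\nu(D,h)$ is infinite if $m \ge 2$, by Proposition~\ref{prop:sig}. If $m = 1$, it is the number of $\Aut(K)$-orbits of primitive infinity types with Hodge vector $h$.
\end{rem}

\section{Realizations in abelian varieties}

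We end with the proof of Theorem~\ref{thm:geom}. Let $D$ have type IV. Call a signature $a$ \emph{narrow} if, for each $\sigma$, any two entries of $a_\sigma$ differ by at most $2$.

\begin{lem} \label{lem:narrow}
A polarizable $D$-Hodge structure $V$ with narrow signature is, up to Tate twist, a Hodge substructure of the cohomology of a complex abelian variety.
\end{lem}

\begin{proof}
Tate twists do not change the operator $\theta$, and we ignore them. For an infinity type $f$ of $K$, let $M_f$ be the $K$-Hodge structure on $K$ with signature $f$. It is polarizable by Lemma~\ref{lem:pol}. The $D$-Hodge structure $V \otimes_K M_f$ is a direct summand of $V \otimes_\Q M_f$, so it is polarizable. Its signature is obtained by adding $f(\sigma)$ to each entry of $a_\sigma$.

Since $a$ is narrow, there is an infinity type $f$ such that each entry of $a_\sigma$ equals $f(\sigma) \pm 1$. (Choose $f(\sigma)$ for one embedding in each conjugate pair.) Then $V_0 = V \otimes_K M_{-f}$ is polarizable and its signature has entries $\pm 1$. By Riemann's theorem, $V_0 \simeq H^1(A_0,\Q)$ for an abelian variety $A_0$.

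Let $N = \max |f|$. All values of $f$ are congruent to $N$ mod $2$, so we can write $f = f_1 + \dots + f_N$ where the $f_k$ are infinity types with values $\pm 1$. Again $M_{f_k} \simeq H^1(A_k,\Q)$ for abelian varieties $A_k$. Hence
\[ V \simeq V_0 \otimes_K M_{f_1} \otimes_K \cdots \otimes_K M_{f_N} \]
is a direct summand of $\bigotimes_{k=0}^N H^1(A_k,\Q)$, and so of $H^{N+1}(A_0 \times \cdots \times A_N, \Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
If $m = 1$, every signature is narrow and we are done by Lemma~\ref{lem:narrow}. Assume $m \ge 2$, and let $J'$ be as in Section~\ref{sec:cmcenter}. By hypothesis its entries take the values $j_0, j_0 + 2, \dots, j_1$, and each value other than $j_0$ and $j_1$ appears at least $m-1$ times.

List $J'$ in increasing order and cut it into consecutive blocks $a_{\sigma_1}, \dots, a_{\sigma_{e/2}}$ of length $m$. If two entries of a block differed by more than $2$, the block would also contain every copy of some intermediate value, and so would have at least $m+1$ entries. Thus the signature is narrow. If every block is constant, then one block has all entries $j_0$ and another has all entries $j_0+2$. In this case exchange one entry between these two blocks, which keeps the signature narrow.

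Now some block has two different entries. All of its entries are nonnegative, so its sum is positive. By Proposition~\ref{prop:sig}, there is a polarizable Hodge structure with this signature and with endomorphism algebra $D$. It has Hodge vector $h$, and Lemma~\ref{lem:narrow} applies to it.
\end{proof}

\end{document}
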